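\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\sgn}{sgn}
\title{A short proof of the Hardy scaling law on product lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The growth of a lattice Hardy constant with the dimension is sensitive to the boundary. Lizama recently found the leading term of the sharp inverse-square constant on $\N^k\times\Z^{N-k}$, uniformly in $k$. We give a short, self-contained proof of his theorem in which one estimate covers every $k$, including the punctured lattice. On any nonempty subset of $\Z^N\setminus\{0\}$, the sharp Hardy constant $C$ and the sharp uncertainty constant $K$ satisfy $K-5K^{2/3}\le C\le K$. To prove this, we average the uncertainty inequality over scales and charge each edge to its endpoint farther from the origin. The resulting relative error in the scaling law is at most $9(N\max\{k,1\})^{-1/3}$.
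\end{abstract}
\maketitle

\section{Introduction}

The inequalities of Hardy and Heisenberg both express that a function needs energy to stay near the origin. The first implies the second by Cauchy--Schwarz. A converse is useful in high dimension, because the weight $|x|^2$ in Heisenberg's inequality splits over the coordinates and the Hardy weight $|x|^{-2}$ does not.

In the continuum, the sharp Hardy constant of the cone $(0,\infty)^k\times\R^{N-k}$ is $(N+2k-2)^2/4$ \cite{SuYang}, which is of order $N^2$ whatever the value of $k$. Lattices behave differently. With $\N=\{1,2,\ldots\}$, put
\[
 \Omega_{N,k}=\N^k\times\Z^{N-k}\quad(1\le k\le N),\qquad
 \Omega_{N,0}=\Z^N\setminus\{0\},
\]
and denote the sharp Hardy constant of $\Omega_{N,k}$ by $C_{N,k}$. Gupta \cite{GuptaLattice} showed that $C_{N,0}$ has order $N$. The asymptotic $C_{N,0}\sim2N$ is due to Gupta \cite{GuptaAsymptotics} and to Huang and Ye \cite{HuangYe}. Lizama \cite[Theorem~1.1]{Lizama} then found the leading term for the whole family.

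His proof joins two arguments, one effective when $k\to\infty$ and the other when $k=o(N)$. We show that a single argument is enough.

\subsection{The scaling law}
Let $\Omega$ be a nonempty subset of $\Z^N\setminus\{0\}$. We write $C_c(\Omega)$ for the finitely supported complex functions on $\Z^N$ that vanish outside $\Omega$. For such a function set
\begin{gather*}
 \E[u]=\sum_{i=1}^N\sum_{x\in\Z^N}|u(x+e_i)-u(x)|^2,\\
 \A[u]=\sum_{x\in\Omega}|u(x)|^2,\qquad
 \M[u]=\sum_{x\in\Omega}|x|^2|u(x)|^2,\qquad
 \D[u]=\sum_{x\in\Omega}\frac{|u(x)|^2}{|x|^2}.
\end{gather*}
The Hardy and uncertainty constants of $\Omega$ are
\[
 C(\Omega)=\inf_{0\ne u\in C_c(\Omega)}\frac{\E[u]}{\D[u]},\qquad
 K(\Omega)=\inf_{0\ne u\in C_c(\Omega)}\frac{\E[u]\M[u]}{\A[u]^2}.
\]
We abbreviate $C_{N,k}=C(\Omega_{N,k})$ and $K_{N,k}=K(\Omega_{N,k})$.

The expression $2f(n)-f(n-1)-f(n+1)$ defines an operator $L_0$ on $\ell^2(\Z)$ and, with $f(0)=0$, an operator $L_+$ on $\ell^2(\N)$. Let $(Xf)(n)=nf(n)$. For $\lambda>0$, let $\eta_0(\lambda)$ and $\eta_+(\lambda)$ be the bottoms of the spectra of $L_0+\lambda X^2$ and $L_++\lambda X^2$. Following \cite{Lizama}, define $\Psi(0)=0$ and
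\[
 h_\alpha(\lambda)=\alpha\eta_+(\lambda)+(1-\alpha)\eta_0(\lambda),\qquad
 \Psi(\alpha)=\inf_{\lambda>0}\frac{h_\alpha(\lambda)^2}{4\lambda}
 \qquad(0<\alpha\le1).
\]

\begin{theorem}[Lizama's scaling law]\label{thm:main}
One has $\Psi(\alpha)\ge\alpha/5>0$ for $0<\alpha\le1$. Put
\[
 B_{N,k}=N^2\Psi(k/N)+2N\mathbf1_{\{k=0\}}.
\]
Then, for all $N\ge1$ and $0\le k\le N$,
\begin{equation}\label{eq:main}
 0\le1-\frac{C_{N,k}}{B_{N,k}}\le9\bigl(N\max\{k,1\}\bigr)^{-1/3}.
\end{equation}
In particular, $C_{N,k}\sim B_{N,k}$ as $N\to\infty$, uniformly for $0\le k\le N$.
\end{theorem}

This contains \cite[Theorem~1.1]{Lizama}, together with the uniform error bound $20N^{-1/3}$ of \cite[Proposition~5.4]{Lizama}. We do not treat the other results of that paper, which concern the finer structure of $\Psi$ and the comparison with the continuum.

\subsection{A dimension-free transfer}
The scaling law follows from a statement in which neither the dimension nor the shape of the domain appears.

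\begin{theorem}[Transfer on arbitrary subsets]\label{thm:transfer}
For every $N\ge1$ and every nonempty $\Omega\subset\Z^N\setminus\{0\}$,
\[
 K(\Omega)-5K(\Omega)^{2/3}\le C(\Omega)\le K(\Omega).
\]
\end{theorem}

Thus $C\sim K$ whenever $K\to\infty$, and it only remains to evaluate $K_{N,k}$. Separation of variables does this for $k\ge1$. The discrete Heisenberg inequality shows that $K_{N,k}\ge N/5$ for every $k$, and also that $K_{N,0}\sim2N$.

The dimension disappears for the following reason. Multiplying $u$ by a radial weight creates an error on each edge, and the discrete product rule lets us evaluate $u$ in that error at either endpoint. We always choose the endpoint $y$ farther from the origin. Then $y$ pays only for the edges leading inward from it. There is at most one in each direction $e_i$, and its cost is bounded by a multiple of $y_i^2/|y|^4$. These costs add up to a multiple of the Hardy weight $|y|^{-2}$.

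\subsection{Relation to earlier work}
The closest work is \cite{Lizama}. Besides the theorem itself, we owe to it the computation of $K_{N,k}$ in Proposition~\ref{prop:separation} and the idea of recovering $C$ from $K$ by localizing at all radial scales. In \cite[Section~4]{Lizama}, the localization error of an edge is shared equally between its endpoints. This produces a term of order $N/k$ and a relative error $O(1/k)$, which does not tend to zero for bounded $k$. Section~5 of that paper therefore constructs a supersolution on the punctured lattice, checks it on the innermost spheres, extends the bound by splitting the coordinates into blocks, and combines the two estimates. Theorem~\ref{thm:transfer} makes all of these steps unnecessary. Our proof also needs no Mathieu asymptotics, no Kantorovich inequality, and no attainment or continuity of $\Psi$.

For the punctured lattice, the proofs in \cite{GuptaAsymptotics,HuangYe} pass to weighted inequalities on the torus and also cover higher-order operators. Remainders sharper than \eqref{eq:main} are known when $k$ is fixed; see \cite[Section~5]{Lizama} and, for $k=0$, \cite{GuptaAsymptotics,LizamaAsymptotics}. For large $k$, the absolute error $O(N)$ of \cite[Proposition~4.3]{Lizama} is also sharper, and we recover it in Remark~\ref{rem:absolute}.

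The individual tools are familiar. Lemma~\ref{lem:heisenberg} is a consequence of the discrete uncertainty principle in \cite[Section~2]{FB}, whose Fourier form on the circle is known as Breitenberger's inequality \cite{Breitenberger}. The weights in Section~\ref{sec:transfer} are square roots of gamma densities, the profiles used for affine coherent states \cite{DaubechiesPaul}. Orienting edges so that few are assigned to each vertex is a known way to bound adjacency operators \cite{Hayes}. None of these results is assumed below.

Section~\ref{sec:geometry} contains the estimate on edges, and Section~\ref{sec:uncertainty} evaluates the uncertainty constant. Theorems~\ref{thm:transfer} and~\ref{thm:main} are proved in Sections~\ref{sec:transfer} and~\ref{sec:law}.

\section{Geometry of the edges}\label{sec:geometry}

For nearest neighbors $x,y\in\Z^N$, write $x\prec y$ if $|x|<|y|$, and put
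\[
 w(x,y)=\frac{|y|^2-|x|^2}{|y|^2+|x|^2}\in[-1,1].
\]

\begin{lemma}\label{lem:edges}
Each edge of $\Z^N$ can be written in exactly one way as $x\prec y$. For every $y\ne0$,
\[
 \sum_{x:\,x\prec y}w(x,y)^2\le\frac4{|y|^2}.
\]
\end{lemma}
\begin{proof}
If $x=y\pm e_i$, then $|x|^2-|y|^2=1\pm2y_i$ is odd, so $|x|\ne|y|$. This difference is negative exactly when $y_i\ne0$ and $x=y-\sgn(y_i)e_i$. In that case $0<w(x,y)\le2|y_i|/|y|^2$. Square and sum over $i$.
\end{proof}

In particular, $\E[u]=\sum_{x\prec y}|u(x)-u(y)|^2$. The sum runs over all edges of $\Z^N$, including those that leave $\Omega$.

\section{The uncertainty constant}\label{sec:uncertainty}

We need the exact value of $K_{N,k}$ for $k\ge1$ and elementary bounds valid for every $k$.

\subsection{Separation of variables}
The first computation is that of \cite[Proposition~3.2]{Lizama}.

\begin{proposition}\label{prop:separation}
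For $1\le k\le N$, one has $K_{N,k}=N^2\Psi(k/N)$.
\end{proposition}
\begin{proof}
The operators $L_+$ and $L_0$ are bounded, and finitely supported sequences form a core for $X^2$. Hence $\eta_+(\lambda)$ and $\eta_0(\lambda)$ are the infima of the corresponding Rayleigh quotients over finitely supported sequences. It follows that
\begin{equation}\label{eq:oscillator}
 \inf_{\substack{u\in C_c(\Omega_{N,k})\\ \A[u]=1}}\bigl(\E[u]+\lambda\M[u]\bigr)
 =k\eta_+(\lambda)+(N-k)\eta_0(\lambda)=Nh_{k/N}(\lambda).
\end{equation}
Indeed, the lower bound is the sum of the one-dimensional inequalities over all lattice lines parallel to the axes. For the upper bound, take $u=f^{\otimes k}\otimes g^{\otimes(N-k)}$ with finitely supported normalized $f$ and $g$. Then
\[
 \E[u]+\lambda\M[u]=k\ip f{(L_++\lambda X^2)f}+(N-k)\ip g{(L_0+\lambda X^2)g},
\]
and we minimize over $f$ and $g$.

For positive numbers, $EM=\inf_{\lambda>0}(E+\lambda M)^2/(4\lambda)$. Apply this to $E=\E[u]$ and $M=\M[u]$, interchange the infima over $u$ and $\lambda$, and use \eqref{eq:oscillator}.
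\end{proof}

\subsection{A commutator bound}
The second computation is the lattice version of the usual proof of Heisenberg's inequality.

\begin{lemma}\label{lem:heisenberg}
Every $u\in C_c(\Omega)$ satisfies $2N\A[u]\le\E[u]+4\sqrt{\E[u]\M[u]}$.
\end{lemma}
\begin{proof}
Expand the squares in $\E[u]$, and then shift the index of summation:
\begin{align*}
 2N\A[u]-\E[u]&=2\Rea\sum_{i,x}\overline{u(x)}\,u(x+e_i)\\
 &=2\Rea\sum_{i,x}x_i\overline{u(x)}\,\bigl(u(x-e_i)-u(x+e_i)\bigr).
\end{align*}
Since $\sum_{i,x}|u(x-e_i)-u(x+e_i)|^2\le4\E[u]$, Cauchy--Schwarz gives the claim.
\end{proof}

\begin{proposition}\label{prop:size}
Let $0\le k\le N$ and $m=\max\{k,1\}$. Then
\begin{equation}\label{eq:size}
 K_{N,k}\ge\frac{Nm}5,\qquad 0\le2Nm-K_{N,k}\le4m\sqrt{2Nm}.
\end{equation}
\end{proposition}
\begin{proof}
Write $K=K_{N,k}$. The point mass at $e_1+\cdots+e_m$ gives $K\le2Nm$. On $\Omega_{N,k}$ we have $|x|^2\ge m$, so $m\E[u]\le\E[u]\M[u]$ when $\A[u]=1$. Multiplying the inequality of Lemma~\ref{lem:heisenberg} by $m$ and taking the infimum over such $u$, we obtain
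\[
 2Nm\le K+4m\sqrt K.
\]
This proves the second assertion. As $m\le\sqrt{Nm}$, it also shows that $z=K/(Nm)$ satisfies $2\le z+4\sqrt z$. Because $1/5+4/\sqrt5<2$, we get $z>1/5$.
\end{proof}

\section{From uncertainty to Hardy by averaging over scales}\label{sec:transfer}

We apply the uncertainty inequality to $u$ multiplied by a radial weight, and then integrate over all dilations of the weight. Both moments turn into multiples of $\D[u]$, while Lemma~\ref{lem:edges} controls the energy.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Write $C=C(\Omega)$ and $K=K(\Omega)$. The bound $C\le K$ follows from $\A[u]^2\le\M[u]\D[u]$. For the lower bound, fix $0\ne u\in C_c(\Omega)$ and a real number $a\ge2$.

\emph{Step 1: choose the weights.}
For $t>0$ and $x\in\Z^N$, define
\[
 \chi_t(x)=\Gamma(a)^{-1/2}\,(t|x|^2)^{a/2}e^{-t|x|^2/2},\qquad v_t=\chi_tu\in C_c(\Omega).
\]
All integrals are over $(0,\infty)$ with respect to $d\mu=dt/t$. For $x\ne0$, Euler's gamma integral gives
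\begin{equation}\label{eq:moments}
 \int\chi_t(x)^2\,d\mu=1,\qquad
 \int t\chi_t(x)^2\,d\mu=\frac a{|x|^2},\qquad
 \int t^2\chi_t(x)^2\,d\mu=\frac{a(a+1)}{|x|^4}.
\end{equation}
At the origin $\chi_t$ vanishes. For any two neighbors $x,y$, the same integral gives
\begin{equation}\label{eq:overlap}
 \int\chi_t(x)\chi_t(y)\,d\mu=\left(\frac{2|x||y|}{|x|^2+|y|^2}\right)^a
 =\bigl(1-w(x,y)^2\bigr)^{a/2}\ge1-\frac a2\,w(x,y)^2,
\end{equation}
where the last step is Bernoulli's inequality. Therefore
\begin{equation}\label{eq:difference}
 \int\bigl(\chi_t(x)-\chi_t(y)\bigr)^2\,d\mu\le a\,w(x,y)^2.
\end{equation}

\emph{Step 2: bound the averaged energy from below.}
Put $I=\int\E[v_t]\,d\mu$. By \eqref{eq:moments},
\[
 \int t\A[v_t]\,d\mu=a\D[u],\qquad \int t^2\M[v_t]\,d\mu=a(a+1)\D[u].
\]
The definition of $K$ gives $\sqrt K\,t\A[v_t]\le\E[v_t]^{1/2}(t^2\M[v_t])^{1/2}$. Integrating and using Cauchy--Schwarz, we find $Ka^2\D[u]^2\le I\,a(a+1)\D[u]$, that is,
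\begin{equation}\label{eq:lower}
 I\ge\frac a{a+1}\,K\,\D[u].
\end{equation}

\emph{Step 3: bound it from above.}
On an edge $x\prec y$, write
\[
 v_t(x)-v_t(y)=\chi_t(x)\bigl(u(x)-u(y)\bigr)+\bigl(\chi_t(x)-\chi_t(y)\bigr)u(y).
\]
Take the $L^2$ norm over all edges and all $t$. The triangle inequality, \eqref{eq:moments}, \eqref{eq:difference}, and Lemma~\ref{lem:edges} give
\begin{equation}\label{eq:upper}
 \sqrt I\le\sqrt{\E[u]}+\Bigl(a\sum_{y\in\Omega}|u(y)|^2\sum_{x:\,x\prec y}w(x,y)^2\Bigr)^{1/2}
 \le\sqrt{\E[u]}+2\sqrt{a\D[u]}.
\end{equation}

\emph{Step 4: choose the exponent.}
Combine \eqref{eq:lower} with \eqref{eq:upper}, divide by $\sqrt{\D[u]}$, and take the infimum over $u$. Since $(1+1/a)^{-1/2}\ge1-1/(2a)$, the result is
\[
 \sqrt C\ge\Bigl(1-\frac1{2a}\Bigr)\sqrt K-2\sqrt a.
\]
If $K<8$, then $K-5K^{2/3}\le0$ and there is nothing to prove. Otherwise $a=K^{1/3}$ is admissible and gives $\sqrt{C/K}\ge1-5/(2a)$. Hence $C/K\ge2\sqrt{C/K}-1\ge1-5K^{-1/3}$.
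\end{proof}

\section{The uniform law and the puncture}\label{sec:law}

It remains to insert the results of Section~\ref{sec:uncertainty} into Theorem~\ref{thm:transfer}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: positivity of $\Psi$.}
Propositions~\ref{prop:separation} and~\ref{prop:size} give $\Psi(k/N)\ge k/(5N)$ for $1\le k\le N$. Thus, for each fixed $\lambda>0$, the inequality $h_\alpha(\lambda)^2/(4\lambda)\ge\alpha/5$ holds at every rational $\alpha\in(0,1]$. Both sides are polynomials in $\alpha$, so it holds throughout $(0,1]$. Taking the infimum over $\lambda$ gives $\Psi(\alpha)\ge\alpha/5$.

\emph{Step 2: the case $k\ge1$.}
Here $B_{N,k}=K_{N,k}\ge Nk/5$. By Theorem~\ref{thm:transfer},
\[
 0\le1-\frac{C_{N,k}}{B_{N,k}}\le5K_{N,k}^{-1/3}\le5^{4/3}(Nk)^{-1/3}<9(Nk)^{-1/3}.
\]

\emph{Step 3: the case $k=0$.}
Here $B_{N,0}=2N$. Theorem~\ref{thm:transfer} and \eqref{eq:size} with $m=1$ give
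\[
 0\le(2N-K_{N,0})+(K_{N,0}-C_{N,0})\le4\sqrt{2N}+5(2N)^{2/3}\le9(2N)^{2/3}.
\]
Division by $2N$ proves \eqref{eq:main}.
\end{proof}

The proof is now complete. Two further estimates of \cite{Lizama} follow from the same formulas.

\begin{remark}[Few positive coordinates]
For $k\ge1$, \eqref{eq:size} reads $0\le1-K_{N,k}/(2Nk)\le2\sqrt{2k/N}$. Together with \eqref{eq:main}, this gives $C_{N,k}\sim2Nk$ whenever $1\le k=o(N)$.
\end{remark}

\begin{remark}[The absolute error]\label{rem:absolute}
Let $\Omega=\Omega_{N,k}$ with $k\ge1$. Expanding the square and using \eqref{eq:moments} and \eqref{eq:overlap}, we have on every edge
\[
 \int|v_t(x)-v_t(y)|^2\,d\mu\le|u(x)-u(y)|^2+\frac a2\,w(x,y)^2\bigl(|u(x)|^2+|u(y)|^2\bigr).
\]
For $x\in\Omega$, the sum of $w(x,y)^2$ over all $2N$ neighbors $y$ is at most
\[
 |x|^{-4}\sum_{i=1}^N\bigl[(2x_i+1)^2+(2x_i-1)^2\bigr]\le\frac{8+2N/k}{|x|^2}.
\]
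Hence $I\le\E[u]+a(4+N/k)\D[u]$. Taking $a=2k$ and using \eqref{eq:lower} and $K_{N,k}\le2Nk$, we obtain
\[
 0\le N^2\Psi(k/N)-C_{N,k}\le\frac{K_{N,k}}{2k+1}+8k+2N\le11N.
\]
This is the symmetric estimate of \cite[Proposition~4.3]{Lizama}, where the constant is $4\pi\sqrt{10}$, carried out with the present weights.
\end{remark}

\end{document}
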